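\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\title{Hurewicz tests for finite patterns of rectangles\\ and bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\cantor}{2^\omega}
\newcommand{\baire}{\omega^\omega}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bS}{\mathbf\Sigma}
\newcommand{\bP}{\mathbf\Pi}
\newcommand{\bDel}{\mathbf\Delta}
\newcommand{\LR}{L(\mathbb R)}
\newcommand{\ap}{\mathfrak a}

\begin{document}
\maketitle

\begin{abstract}
When all sets have the Baire property, a homomorphism problem with a finite target, such as separation by a finite pattern of rectangles, has a Hurewicz test if and only if it has bounded width. Under $\mathsf{AD}+V=\LR$, solvability of Borel instances is $\bP^1_2$ for these problems and $\bS^2_1$-complete for all the others. In $\mathsf{ZFC}$, bounded width holds exactly when Baire category detects every obstruction to measurable solutions.
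\end{abstract}

\section{Introduction}

A Hurewicz test for a property is a list of explicit examples which fail it, usually for a reason of Baire category, and one of which can be found inside any other failure. For relations, the model is the $\mathbb G_0$-dichotomy of A.~Kechris, S.~Solecki and S.~Todor\v cevi\'c \cite{KST99}. D.~Lecomte \cite{L07} derived from it a test for the separation of two analytic relations by a countable union of Borel rectangles. R.~Zamora \cite{Z14} found tests for the separation by a single rectangle, whose sides are Borel or of low Borel class. The intermediate problem, where a given finite number of rectangles is allowed, is raised in \cite{L19}.

Note that $A\subseteq X\times Y$ is separable from $B$ by a union of $k$ rectangles exactly when there are $f:X\to\mathcal P(k)$ and $g:Y\to\mathcal P(k)$ such that $f(x)$ meets $g(y)$ for $(x,y)\in A$, and does not for $(x,y)\in B$. Every other fixed Boolean combination of rectangles leads in the same way to a homomorphism problem with a finite target. So do finite colorings. It is therefore natural to ask which finite targets have a test.

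\begin{defi}
A \textbf{template} is a non-empty finite structure $\bbD$, with domain $D$, in a finite relational signature. An \textbf{instance} is a structure $X$ in the same signature, and a \textbf{solution} of $X$ is a homomorphism from $X$ to $\bbD$. An instance on a Polish space is Borel, analytic or Suslin if its relations are. We write $Y\leq X$ if there is a continuous homomorphism from $Y$ to $X$.

A \textbf{Hurewicz test} for $\bbD$ is a family $\mathcal C$ of Borel instances, with a $\bS^1_2$ set of codes, such that a Borel instance $X$ has no solution if and only if $Y\leq X$ for some $Y\in\mathcal C$.
\end{defi}

Recall that a set is Suslin if it is a continuous image of a closed subset of $\kappa^\omega$, for some ordinal $\kappa$. All $\bS^1_2$ sets are Suslin. We refer to \cite{K95,M09} for basic theory and notation.

A template has \textbf{bounded width} if the unsolvability of its finite instances can be detected by local consistency (see Section \ref{first}). This holds for 2-coloring, 2-SAT and Horn-SAT. It fails for 3-coloring and for linear equations.

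Previous work on our question deals with Borel solutions. R.~Carroy, B.~Miller, D.~Schrittesser and Z.~Vidny\'anszky \cite{CMSV21} found a test for 2-coloring. Todor\v cevi\'c and Vidny\'anszky \cite{TV21} showed that Borel 3-colorability is $\bS^1_2$-complete, which rules out a test. R.~Thornton \cite{T22} began the study of general templates. He obtained effective criteria for two subclasses of bounded width, namely width one and the templates with a dual discriminator polymorphism. J.~Greb\'ik and Vidny\'anszky \cite{GV25} proved $\bS^1_2$-completeness for linear equations and hence, using \cite{T22}, for all templates without bounded width. Following Thornton, they proposed bounded width as the boundary between easy and hard problems.

We prove that it is the exact boundary for the existence of a test, once solutions are only required to be definable. Let $\mathsf{BP}$ be the statement that every subset of a Polish space has the Baire property, and let $\mathsf{PD}$ be projective determinacy.

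\begin{thm}\label{Main} Assume $\mathsf{ZF+DC+BP}$, and let $\bbD$ be a template.
\begin{enumerate}
\item Suppose that $\bbD$ has bounded width. There is an explicit family $\mathcal C$ of acyclic $K_\sigma$ instances, with a $\bP^1_1$ set of codes, such that for every Suslin instance $X$ exactly one of the following holds:
\begin{enumerate}
\item $X$ has a solution,
\item there is $\bbH\in\mathcal C$ such that $\bbH\leq X$.
\end{enumerate}
Moreover, the set of codes of solvable analytic instances is $\bP^1_2$.
\item Suppose that $\bbD$ does not have bounded width. Then $\bbD$ has no Hurewicz test. The set of codes of solvable Borel instances is $\bS^1_2$-hard. It is not projective under $\mathsf{PD}$, and it is $\bS^2_1$-complete under $\mathsf{AD}+V=\LR$.
\end{enumerate}
\end{thm}

Under the axiom of choice, this is a theorem about solutions in $\LR$, provided that the sets in $\LR$ have the Baire property. That is the case in the presence of large cardinals, or after the L\'evy collapse of an inaccessible. The theorem is not about Borel solutions. Proposition \ref{sharp} shows that the solution in 1.(a) cannot always be taken Borel, and that the bound $\bP^1_2$ is optimal.

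There is also a characterization which needs no extra axiom. Call an analytic instance $X$ \textbf{generically solvable} if every analytic $Y\leq X$ has a Baire measurable solution. Call it \textbf{measurably solvable} if it has a $\mu$-measurable solution for each Borel probability measure $\mu$ on $X$.

\begin{thm}\label{MainZFC} Assume $\mathsf{ZFC}$. A template has bounded width if and only if every generically solvable analytic instance is measurably solvable. In this case, for every analytic instance $X$, exactly one of the following holds:
\begin{enumerate}
\item $X$ is generically solvable,
\item there is $\bbH\in\mathcal C$ such that $\bbH\leq X$.
\end{enumerate}
\end{thm}

Section \ref{first} contains the finite combinatorics. We describe $\mathcal C$ in Section \ref{examples}, and prove the two halves of Theorem \ref{Main} in Sections \ref{bounded} and \ref{unbounded}. The second half comes from coding games on the reals into instances. Theorem \ref{MainZFC} is proved in Section \ref{measure}, and Section \ref{rectangles} returns to rectangles. Unless we say otherwise, we work in $\mathsf{ZF+DC}$.

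\section{First results}\label{first}

Fix a template $\bbD$. A \textbf{constraint} of an instance $X$ is a tuple in one of its relations $R^X$. An instance is a \textbf{forest} if the incidence multigraph between its points and its constraints has no cycle. In particular, the entries of each constraint of a forest are distinct.

Let $\widehat D$ be the set of non-empty subsets of $D$. Following \cite{FV98}, we make it into a structure $\widehat\bbD$: a tuple $(S_1,\dots,S_r)$ is in $R^{\widehat\bbD}$ if each $S_i$ is the $i$-th projection of $R^\bbD\cap(S_1\times\dots\times S_r)$.

\begin{defi} A \textbf{system} on $X$ is a homomorphism $P:X\to\widehat\bbD$. We identify it with $\{(x,a)\mid a\in P(x)\}$. A non-empty family $(P_i)_{i\in I}$ of systems is \textbf{complete} if, whenever $a\in P_i(x)$, there is $j\in I$ with $P_j(x)=\{a\}$.
\end{defi}

A non-empty union of systems is a system. A finite instance has a complete family exactly when it passes the test known as singleton arc consistency.

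A \textbf{polymorphism} is a homomorphism $\bbD^n\to\bbD$, and it is \textbf{idempotent} if it maps each $(a,\dots,a)$ to $a$. A template is a \textbf{core} if all its endomorphisms are automorphisms. Every template has homomorphisms to and from a core, which has bounded width if and only if the template does. We use two results on bounded width, and the first may be taken as the definition.

\begin{thm}\label{BW}
\begin{enumerate}
\item (Kozik \cite{Ko16}) $\bbD$ has bounded width if and only if every finite instance with a complete family of systems has a solution.
\item (Barto, Kozik \cite{BK14}; see \cite{V09,BKW17} for this form) If $\bbD$ is a core without bounded width, then there are $C\subseteq D$, a non-trivial finite abelian group $G$ and a surjection $\theta:C\to G$ such that all idempotent polymorphisms preserve $C$ and
\[\{(a,b,c,d)\in C^4\mid \theta(a)+\theta(b)=\theta(c)+\theta(d)\}.\]
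\end{enumerate}
\end{thm}

The next lemma is the usual duality for arc consistency \cite{FV98}.

\begin{lem}\label{AC} Let $X$ be an instance and $E\subseteq X\times D$. At least one of the following holds:
\begin{enumerate}
\item there is a system disjoint from $E$,
\item there are a finite forest $J$ and a homomorphism $g:J\to X$ such that every solution $s$ of $J$ satisfies $(g(v),s(v))\in E$ for some $v\in J$.
\end{enumerate}
\end{lem}
\begin{proof}
Say that $(x,a)$ is excluded if there are a finite forest $J$, a homomorphism $g:J\to X$ and a root $v_0\in g^{-1}(x)$ such that the conclusion of 2.\ holds for all solutions with $s(v_0)=a$. The elements of $E$ are excluded, by a one-point forest. Gluing forests at their roots, we get for each $x$ a single forest $J_x$ which works for all excluded pairs $(x,a)$. If all of $\{x\}\times D$ is excluded for some $x$, then $J_x$ gives 2.

Otherwise, the set $P$ of non-excluded pairs has non-empty sections. Let $(x_1,\dots,x_r)\in R^X$ and $a\in P(x_i)$. Take disjoint copies of $J_{x_1},\dots,J_{x_r}$, and add one $R$-constraint on their roots. As $(x_i,a)$ is not excluded, this forest has a solution which avoids $E$ and takes the value $a$ at the $i$-th root. Its values at the roots form a tuple of $R^\bbD\cap\prod_jP(x_j)$. So $P$ is a system.
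\end{proof}

We now extend Theorem \ref{BW}.1 to infinite instances without using compactness. The structures $F_n$ below come from \cite{CDG13}. D.~Zhuk \cite{Zh25} has used the Hales--Jewett theorem in a related way to study singleton algorithms.

For a sequence $b$ with finite range, indexed by a well-ordered set, let $o(b)$ be the list of its distinct terms in order of first appearance. A map $\rho:n\to m$ is a \textbf{rigid surjection} if $o(\rho)=(0,\dots,m-1)$. We use the Graham--Rothschild theorem \cite{GR71} in the following form. Fix $m\leq k$ and a finite number of colors. If $n$ is large enough, then for every coloring of the rigid surjections $n\to m$ there is a rigid surjection $\rho:n\to k$ such that $\rho'\circ\rho$ has the same color for all rigid surjections $\rho':k\to m$.

\begin{lem}\label{GR} Let $\bbD$ have bounded width. There is a function $\gamma$, with finite domain, with the following property. If $X$ is any instance and $(P_i)_{i\in I}$ is a complete family of systems on $X$ indexed by a well-ordered set, then
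\[x\mapsto\gamma\big(o((P_i(x))_{i\in I})\big)\]
is a solution of $X$.
\end{lem}
\begin{proof}
Call a non-empty sequence in $\widehat D$ complete if, for each element $a$ of each of its terms, $\{a\}$ is also a term. Let $F_n$ be the substructure of $\widehat\bbD^{\,n}$ made of the complete sequences. The $n$ projections form a complete family of systems on $F_n$, so $F_n$ has a solution $s_n$.

Let $k=|\widehat D|^{r_0}$, where $r_0\geq 1$ bounds the arities. For $m\leq|\widehat D|$, color each rigid surjection $\rho:n\to m$ by the function $b\mapsto s_n(b\circ\rho)$, defined on the injective elements of $F_m$. The number of colors is bounded independently of $n$. Applying the Graham--Rothschild theorem once for each $m$, we get $n$ and a rigid surjection $\rho:n\to k$ which is homogeneous for all these colorings. Every $b\in F_k$ has the form $o(b)\circ\rho'$ with $\rho'$ a rigid surjection. So $s_n(b\circ\rho)$ only depends on $o(b)$, and we call it $\gamma(o(b))$. Note that $\gamma\circ o$ is a solution of $F_k$.

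Now let $(x_1,\dots,x_r)\in R^X$. The columns $(P_i(x_1),\dots,P_i(x_r))$, for $i\in I$, are in $R^{\widehat\bbD}$, and at most $k$ of them are distinct. List them in order of first appearance, and repeat the last one until there are $k$. The rows $b_1,\dots,b_r$ of the resulting matrix form an $R$-constraint of $F_k$, and $o(b_j)=o((P_i(x_j))_{i\in I})$. Hence $\big(\gamma(o(b_j))\big)_j\in R^\bbD$, as required.
\end{proof}

\section{The examples}\label{examples}

Our examples are limits of finite forests, like $\mathbb G_0$. The new feature is a set of ordinal marks. A mark records that some value will be generically forbidden, and the ordinals keep the reasons for this from being circular.

\begin{defi} A \textbf{marked forest} is a finite forest $H$ with a finite set of \textbf{marks} $(v,a,\xi)$, where $v\in H$, $a\in D$ and $\xi$ is an ordinal. A solution $s$ of $H$ \textbf{hits} this mark if $s(v)=a$.

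Let $(v,a,\xi)$ be a mark of $H$. Let $J$ be a marked forest whose marks only use ordinals less than $\xi$. Let $Q\subseteq J$ be a non-empty set such that every solution of $J$ which is constantly $a$ on $Q$ hits a mark of $J$. For each $q\in Q$, take a copy of $H$ with its marks, and glue it to $J$ by identifying the copy of $v$ with $q$. The resulting marked forest $H'$ is an \textbf{extension of $H$ at $(v,a,\xi)$}. We write $\iota_q:H\to H'$ for the map onto the $q$-th copy.
\end{defi}

\begin{defi} A \textbf{scheme} is a sequence $(H_k)_{k\in\omega}$ of marked forests such that
\begin{enumerate}
\item every solution of $H_0$ hits a mark,
\item $H_{k+1}$ is an extension of $H_k$, given by some $J_k$ and $Q_k$,
\item for each mark $(v,a,\xi)$ of $H_k$, there are $j\geq k$ and a copy $v'$ of $v$ in $H_j$ such that $H_{j+1}$ extends $H_j$ at $(v',a,\xi)$.
\end{enumerate}
Here a copy of $v$ is its image under a composition of maps $\iota_q$. If $H_0$ has no marks, we let $H_{k+1}=H_k$ instead, with $Q_k$ a singleton.
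\end{defi}

Given a scheme, put $\Omega_k:=\prod_{j\geq k}Q_j$. The map $(v,q^\frown\beta)\mapsto(\iota_q(v),\beta)$ identifies $H_k\times\Omega_k$ with a clopen subset of $H_{k+1}\times\Omega_{k+1}$. Let $\bbH$ be the union of these spaces, a locally compact zero-dimensional Polish space. Its relations are
\[R^\bbH:=\big\{\big((v_1,\beta),\dots,(v_r,\beta)\big)\mid k\in\omega,\ (v_1,\dots,v_r)\in R^{H_k},\ \beta\in\Omega_k\big\}.\]
So $\bbH$ is a $K_\sigma$ forest. For $v\in H_k$, set $N_v:=\{v\}\times\Omega_k$. The sets $N_{v'}$, for $v'$ a copy of $v$, form a basis of $N_v$.

We let $\mathcal C$ be the family of all these instances $\bbH$. A scheme uses countably many ordinals, and only their order matters. Hence schemes are coded by the reals in a $\bP^1_1$ set.

\begin{Pro}\label{nosol} No $\bbH\in\mathcal C$ has a Baire measurable solution.
\end{Pro}
\begin{proof}
Let $c$ be such a solution. We show by induction on $\xi$ that $c^{-1}(a)\cap N_v$ is meager for each mark $(v,a,\xi)$ of each $H_k$. If not, then $c^{-1}(a)$ is comeager in $N_{v'}$ for some copy $v'$ of $v$. Since $(v',a,\xi)$ is also a mark, condition 3 allows us to assume that $H_{j+1}$ extends $H_j$ at $(v',a,\xi)$.

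For each $\beta\in\Omega_{j+1}$, the map $w\mapsto c(w,\beta)$ is a solution of $J_j$. For comeager many $\beta$ it is constantly $a$ on $Q_j$, because $N_q\subseteq N_{v'}$ for $q\in Q_j$. For comeager many $\beta$ it hits no mark of $J_j$, by the induction hypothesis. This contradicts the definition of an extension.

It follows that, for comeager many $\beta\in\Omega_0$, the solution $v\mapsto c(v,\beta)$ of $H_0$ hits no mark. This contradicts condition 1.
\end{proof}

For a concrete example, take 2-coloring. Let $H_0$ be a point $v$ with the marks $(v,0,0)$ and $(v,1,0)$, and let each $J_k=Q_k$ be an unmarked edge. Then $\bbH$ is a version of $\mathbb G_0$. Taking for $J_k$ a path of odd length, with $Q_k$ its two ends, gives graphs like those of \cite{CMSV21}.

\section{Templates of bounded width}\label{bounded}

Let $X$ be a Suslin instance. Pulling it back by a continuous bijection, we may assume that its domain is a closed subset of $\baire$, and that each $R^X$ is the projection of the set of branches of a tree $T_R$ on $\omega^r\times\kappa$. Finite forests will have integers as vertices.

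\begin{defi} A \textbf{realization} of a marked forest $H$ consists of a homomorphism $h:H\to X$ and, for each $(v_1,\dots,v_r)\in R^H$, a witness $w\in\kappa^\omega$ such that $(h(v_1),\dots,h(v_r),w)\in[T_R]$. Its \textbf{$k$-th approximation} is obtained by keeping $H$ and its marks, and restricting all these sequences to length $k$.

An \textbf{approximating sequence} for $X$ is a scheme $(H_k)$ together with, for each $k$, the $k$-th approximation $\ap_k$ of some realization of $H_k$. We require that $\ap_{k+1}$ extend $\ap_k$ on each of the copies of $H_k$ in $H_{k+1}$.
\end{defi}

An approximating sequence shows that $\bbH\leq X$. Indeed, a point $(v,\beta)\in H_k\times\Omega_k$ determines a copy $v_j$ of $v$ in each $H_j$, $j\geq k$. Send it to the union of the finite sequences that $\ap_j$ assigns to $v_j$. This map is continuous. It is a homomorphism, because the witnesses of each constraint converge in the same way. Note also that, for analytic $X$, the existence of an approximating sequence is a $\bS^1_2$ statement about the code of $X$.

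The next proof is modeled on the derivative arguments for Suslin graphs of V.~Kanovei \cite{Ka97} and Miller \cite{Mi12}. The difference is that we derive a whole transfinite family of sets at once, each of which is used to define smallness for the later ones.

\begin{thm}\label{dich} Let $\bbD$ have bounded width, and let $X$ be as above. At least one of the following holds:
\begin{enumerate}
\item $X$ has a solution which is definable from its domain and the trees $T_R$,
\item $X$ has an approximating sequence.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\lambda$ be the least ordinal with no injection into $\mathcal P(X\times D)$. We only use marks with ordinals below $\lambda$, so the approximations form a set with a canonical well-ordering.

Let $\vec E=(E_\xi)_{\xi<\lambda}$ be a family of subsets of $X\times D$, and put $E_{<\xi}:=\bigcup_{\eta<\xi}E_\eta$. We need three notions.
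\begin{itemize}
\item A realization \emph{respects} $\vec E$ if $(h(v),a)\in E_\xi$ for each mark $(v,a,\xi)$.
\item If $\ap$ is an approximation and $v$ is one of its vertices, then $U(\vec E,\ap,v)$ is the set of all $h(v)$, taken over the realizations which respect $\vec E$ and have $\ap$ as an approximation.
\item A set $U\subseteq X$ is \emph{$(a,\xi)$-free} for $\vec E$ if there is a system $P$, disjoint from $E_{<\xi}$, such that $P(x)=\{a\}$ for all $x\in U$.
\end{itemize}
A free set remains free when the members of $\vec E$ are made smaller.

We define a decreasing sequence of families $\vec E^\alpha$. Start with $E^0_\xi:=X\times D$, and take intersections at limit stages. To get $E^{\alpha+1}_\xi$, remove from $E^\alpha_\xi$ all the sets $U\times\{a\}$ such that $U$ has the form $U(\vec E^\alpha,\ap,v)$ and is $(a,\xi)$-free for $\vec E^\alpha$. The sequence becomes constant at some stage $\alpha_0$. Put $\vec E:=\vec E^{\alpha_0}$, and let $\mathcal U$ be the canonically well-ordered family of all the sets $U(\vec E^\alpha,\ap,v)$ with $\alpha\leq\alpha_0$. From now on, freeness refers to $\vec E$. We have the following properties.
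\begin{enumerate}
\item[(A)] If $(x,a)\notin E_\xi$, then $x$ belongs to an $(a,\xi)$-free member of $\mathcal U$.
\item[(B)] If $(v,a,\xi)$ is a mark of $\ap$ and $U:=U(\vec E,\ap,v)$ is not empty, then $U$ is not $(a,\xi)$-free.
\end{enumerate}
For (A), consider the stage at which $(x,a)$ was removed. For (B), note that $U\times\{a\}\subseteq E_\xi$, and that this set would be removed at stage $\alpha_0+1$ if $U$ were free. There are two cases.

\medskip
First case: there is a system disjoint from $E_{<\lambda}$. By the choice of $\lambda$, the non-decreasing map $\xi\mapsto E_{<\xi}$ is not injective. So there is a least $\xi<\lambda$ such that $E_\xi\subseteq E_{<\xi}$. Let $P_*$ be the largest system disjoint from $E_{<\xi}$. For each $a\in D$ and each $(a,\xi)$-free $U\in\mathcal U$, let $P_{U,a}$ be the largest system which witnesses freeness.

These systems form a well-ordered family, and we claim that it is complete. If $(x,a)$ belongs to one of them, then it is not in $E_{<\xi}$, hence not in $E_\xi$. By (A), there is an $(a,\xi)$-free $U\in\mathcal U$ which contains $x$, and then $P_{U,a}(x)=\{a\}$. Lemma \ref{GR} now gives a solution. No choice was made, so 1.\ holds.

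\medskip
Second case: there is no such system. We construct $H_k$ and $\ap_k$ by recursion, so that $\ap_k$ is the $k$-th approximation of a realization of $H_k$ which respects $\vec E$.

Lemma \ref{AC}, applied to $E_{<\lambda}$, gives a forest $H_0$ and a homomorphism $g:H_0\to X$. For each $(g(v),a)\in E_{<\lambda}$, add a mark $(v,a,\xi)$ such that $(g(v),a)\in E_\xi$. Every solution of $H_0$ hits a mark, and $g$ gives a realization which respects $\vec E$. This defines $\ap_0$. If there are no marks, we take the successive approximations of this realization, and we are done.

Otherwise, we keep a queue, to which we add the finitely many marks of each $H_k$ when it is built. Given $H_k$ and $\ap_k$, remove the first mark from the queue, and let $(v,a,\xi)$ be a copy of it in $H_k$. This will ensure condition 3 in the definition of a scheme.

The set $U:=U(\vec E,\ap_k,v)$ is not empty. By (B), no system is disjoint from
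\[E_{<\xi}\cup\big(U\times(D\setminus\{a\})\big).\]
Lemma \ref{AC} gives a forest $J$ and a homomorphism $g:J\to X$. Put $Q:=g^{-1}(U)$. After adding an isolated vertex to $J$, we may assume that $Q\neq\emptyset$. For each $(g(w),b)\in E_{<\xi}$, give $J$ a mark $(w,b,\eta)$ with $\eta<\xi$ and $(g(w),b)\in E_\eta$. A solution of $J$ which is constantly $a$ on $Q$ must hit one of these marks. So $J$ and $Q$ define an extension $H_{k+1}$ of $H_k$ at $(v,a,\xi)$.

For each $q\in Q$, the definition of $U$ gives a realization $h_q$ of $H_k$ which respects $\vec E$, has approximation $\ap_k$, and satisfies $h_q(v)=g(q)$. Use $h_q$ and its witnesses on the $q$-th copy of $H_k$. Use $g$ on $J$, with arbitrary witnesses for the remaining constraints. This is a realization of $H_{k+1}$ which respects $\vec E$, and we let $\ap_{k+1}$ be its $(k+1)$-th approximation. It extends $\ap_k$ on each copy. So the construction is possible, and 2.\ holds.
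\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.1]
By Theorem \ref{dich}, at least one of (a) and (b) holds. If both did, composition would give a solution of $\bbH$, contradicting $\mathsf{BP}$ and Proposition \ref{nosol}. In particular, an analytic instance is solvable if and only if it has no approximating sequence. This is a $\bP^1_2$ condition.
\end{proof}

\section{Templates of unbounded width}\label{unbounded}

Suppose now that $\bbD$ does not have bounded width. We may assume that it is a core, since composing with a homomorphism between finite structures preserves every regularity property of a solution. Fix $C$, $G$ and $\theta$ as in Theorem \ref{BW}.2. Choosing one point in each fiber of $\theta$, we view $G$ as a subset of $C$ on which $\theta$ is the identity. Fix a non-zero element of $G$, and call it $1$.

Infinite gadgets were introduced in this subject in \cite{GV25}, where it is also observed that the Borel polymorphisms of infinite arity of linear equations over $\mathbb F_2$ are continuous. Our gadgets are based on the same fact.

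\begin{lem}\label{cont} Let $I\neq\emptyset$ be countable, and let $\varphi:\bbD^I\to\bbD$ be a homomorphism which maps each constant function to its value. Then $\varphi[G^I]\subseteq C$, and $\theta\circ\varphi$ is a group homomorphism from $G^I$ to $G$. If this homomorphism is Baire measurable or Haar measurable, then it is continuous.
\end{lem}
\begin{proof}
Given $\zeta,\zeta'\in G^I$, take a surjection $\rho:I\to n$ through which both factor. Then $b\mapsto\varphi(b\circ\rho)$ is an idempotent polymorphism. Apply Theorem \ref{BW}.2 to the quadruple $(\zeta,\zeta',\zeta+\zeta',0)$. The last assertion is the automatic continuity theorem of Pettis, respectively of Steinhaus and Weil.
\end{proof}

Let $W\subseteq(\cantor)^\omega$ be co-analytic, and let $K\subseteq(\cantor)^\omega\times\baire$ be a closed set which projects onto its complement. In the game $\mathcal G(W)$, two players alternately choose elements of $\cantor$. Player I starts, and wins if the play is in $W$. A \textbf{position} is a finite sequence $u$ of even length in $\cantor$, and a \textbf{strategy} is a map $\sigma$ from positions to $\cantor$.

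We define an instance $X_W$. Its \textbf{shared variables} are the elements of $D$ and the symbols $z(u,s)$, for $u$ a position and $s\in2^{\leq\omega}$, with the conventions
\[z(\emptyset,\emptyset)=1,\qquad z(u^\frown(x,y),\emptyset)=z(u,x).\]
Each strategy $\sigma$ gives a map $c_\sigma$ from the shared variables to $D$. It is the identity on $D$, and
\[c_\sigma(z(u,s)):=\left\{\begin{array}{ll}1&\mbox{if $u$ follows $\sigma$ and $s\sqsubseteq\sigma(u)$,}\\0&\mbox{otherwise.}\end{array}\right.\]

A \textbf{gadget} is a map $e$ defined on some $D^I$. It sends each constant function to its value, and the functions listed below to the indicated shared variables. It sends every other $\zeta$ to a \textbf{private variable}, which is the pair made of $\zeta$ and the name of the gadget. For $n,k\leq\omega$, let $\chi_n(k):=1$ if $n<k$ or $k=\omega$, and $\chi_n(k):=0$ otherwise. There are three types of gadgets.
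\begin{enumerate}
\item[(a)] For each $u$ and each $s\in2^{<\omega}$, a gadget with $I=3$ and
\[(0,1,1)\mapsto z(u,s),\qquad(0,1,0)\mapsto z(u,s0),\qquad(0,0,1)\mapsto z(u,s1).\]
\item[(b)] For each $u$ and each $x\in\cantor$, a gadget with $I=\omega+1$ and $\chi_n\mapsto z(u,x|_n)$ for $n\leq\omega$.
\item[(c)] For each $(\pi,p)\in K$, a gadget with $I=\omega$ and $\chi_n|_\omega\mapsto z(\pi|_{2n},\emptyset)$ for $n<\omega$.
\end{enumerate}
The $R$-constraints of $X_W$ are of two kinds:
\begin{enumerate}
\item[i.] the images of $R$-constraints of $\bbD^I$ under a gadget, when they contain a private variable,
\item[ii.] the tuples of shared variables which every $c_\sigma$ sends into $R^\bbD$.
\end{enumerate}
This is a Borel instance, uniformly in $K$. For i., the gadget can be read from the private variable. For ii., the possible values of $c_\sigma$ on a tuple only depend on the lengths of the positions, the equalities between the reals which occur, the finite sequences $s$ which occur, and which of these are initial segments of which reals.

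We will use the following observation, which is immediate from the definitions.
\begin{enumerate}
\item[$(*)$] For every $\sigma$ and every gadget $e$, the map $c_\sigma\circ e$ agrees with a projection on the listed and the constant functions. The only exception is a gadget of type (c) whose play $\pi$ follows $\sigma$. Then there is still agreement on any finitely many of these functions, with all large enough projections.
\end{enumerate}
By $(*)$ and ii., every gadget is a homomorphism from $\bbD^I$ to $X_W$. Call a solution $c$ of $X_W$ \textbf{regular} if the restriction of $c\circ e$ to $G^I$ is Baire measurable for each gadget $e$.

\begin{Pro}\label{game}
\begin{enumerate}
\item Every finite substructure of $X_W$ has a solution.
\item If I has a winning strategy in $\mathcal G(W)$, then $X_W$ has a solution. It is Borel, or projective, if the strategy is.
\item If $X_W$ has a regular solution, then I has a winning strategy. It is $\bDel^1_n$-measurable if the solution is.
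\end{enumerate}
\end{Pro}
\begin{proof}
(1.) Take any $\sigma$. Use $c_\sigma$ on the shared variables, and a projection given by $(*)$ on the private variables of each of the finitely many gadgets involved.

(2.) If $\sigma$ is winning, then the exception in $(*)$ does not occur. Extend $c_\sigma$ to the private variables of each gadget by the first projection given by $(*)$.

(3.) Let $c$ be a regular solution. Its restriction to $D$ is an endomorphism of $\bbD$, hence an automorphism. Composing with the inverse, we may assume that it is the identity. Then Lemma \ref{cont} applies to each $c\circ e$. Put $m(u,s):=\theta(c(z(u,s)))$, so that $m(\emptyset,\emptyset)=1$. Since $\chi_n\to\chi_\omega$, the three types of gadgets give
\begin{align*}
m(u,s)&=m(u,s0)+m(u,s1),\\
m(u,x)&=\lim_n m(u,x|_n),\\
0&=\lim_n m(\pi|_{2n},\emptyset)\qquad\mbox{if }\pi\notin W.
\end{align*}
We define $\sigma(u)$ digit by digit. After $s$, the next digit is $0$ if $m(u,s0)\neq0$, and $1$ otherwise. Suppose that $m(u,\emptyset)\neq0$. By the first equation, $m(u,\sigma(u)|_n)\neq0$ for all $n$. As $G$ is finite, the second equation gives $m(u,\sigma(u))\neq0$. This means that $m(u^\frown(\sigma(u),y),\emptyset)\neq0$ for all $y$.

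So if $\pi$ follows $\sigma$, then $m(\pi|_{2n},\emptyset)\neq0$ for all $n$, and $\pi\in W$ by the third equation. Finally, each digit of $\sigma(u)$ is read from finitely many values $c(z(u,s))$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.2]
Let $W\subseteq\cantor\times(\cantor)^\omega$ be co-analytic. The instances $X_{W_r}$ form a Borel family. By $\mathsf{BP}$ all solutions are regular, so $X_{W_r}$ is solvable if and only if $r$ belongs to
\[S_W:=\{r\in\cantor\mid\mbox{I has a winning strategy in }\mathcal G(W_r)\}.\]
Every $\bS^1_2$ set has the form $S_W$, for a payoff which only depends on the first move. So solvability is $\bS^1_2$-hard. For Borel instances, the relation $Y\leq X$ is $\bS^1_2$ in the codes. A Hurewicz test would thus make solvability $\bP^1_2$, which is impossible.

Every projective set can be written as $\{r\mid\exists x_0\forall y_0\cdots\exists x_n\,(r,x_0,y_0,\dots,x_n)\in W'\}$ with $W'$ co-analytic. Under $\mathsf{PD}$, projective relations have projective uniformizations \cite[6C]{M09}. So this set is $S_W$ for the corresponding payoff, and the winning strategies can be taken projective. Hence solvability is not projective.

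Finally, assume $\mathsf{AD}+V=\LR$. Solvability is $\bS^2_1$ by definition. We use three facts due to R.~Solovay, D.~A.~Martin and J.~Steel \cite{MS83}:
\begin{itemize}
\item every $\bS^2_1$ set is the set of $r$ such that I has a winning quasi-strategy in $\mathcal G(W_r)$, for some co-analytic $W$,
\item every true $\bS^2_1$ statement has a $\bDel^2_1$ witness,
\item $\bS^2_1$ relations can be uniformized.
\end{itemize}
By the last two, a winning quasi-strategy can be replaced with a winning strategy. So every $\bS^2_1$ set has the form $S_W$.
\end{proof}

When the payoff only depends on the first move, a winning strategy can be taken constant, and the solution is Borel. As Borel solutions are regular, we recover in $\mathsf{ZFC}$ the known $\bS^1_2$-completeness of Borel solvability for these templates \cite{TV21,T22,GV25}. Longer games give the following.

\begin{Cor} Assume $\mathsf{ZFC+PD}$, and let $\bbD$ be a template without bounded width. For each $n\geq1$, there is a Borel instance with a projective solution and no $\bDel^1_n$-measurable solution. In particular, there is a Borel graph with a projective 3-coloring and no $\bDel^1_n$-measurable one.
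\end{Cor}
\begin{proof}
Let $S\subseteq\cantor$ be projective and not $\bDel^1_n$. Consider the game in which the first move of I is ignored, and II plays $r$. The first digit of the next move of I is a claim that $r\in S$ or that $r\notin S$. The later moves are the quantified variables in a projective definition of the claim, with a co-analytic matrix. Player I has a projective winning strategy, and any winning strategy makes the correct claim for all $r$. By $\mathsf{PD}$, a $\bDel^1_n$-measurable solution is regular. Proposition \ref{game} would then show that $S$ is $\bDel^1_n$.
\end{proof}

\section{Measure and category}\label{measure}

In this section we work in $\mathsf{ZFC}$. We use twice the following form of compactness: if a partial map $b$ is such that every finite substructure has a solution which agrees with $b$ where both are defined, then $b$ extends to a solution.

\begin{Pro}\label{abs} Let $\bbD$ have bounded width, let $X$ be an analytic instance with no approximating sequence, and let $Y\leq X$ be analytic. Then $Y$ has a Baire measurable solution, and $Y$ is measurably solvable.
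\end{Pro}
\begin{proof}
We follow Solovay's argument \cite{S70}. Let $\mathcal I$ be the ideal of meager subsets of $Y$, or the null ideal of a Borel probability measure on $Y$. Let $V'$ be a generic extension by $\mathrm{Col}(\omega,2^{\aleph_0})$. By Shoenfield absoluteness, it is still true in $V'$ that the given map from $Y$ to $X$ is a homomorphism, and that $X$ has no approximating sequence. By Theorem \ref{dich}, $Y$ has in $V'$ a solution $c$ which is definable from parameters in $V$.

Suppose that $y\in V'$ is generic over $V$ for the algebra of Borel sets modulo $\mathcal I$. Then $V'$ is a generic extension of $V[y]$ by the same collapse. By homogeneity, the value $c(y)$ is forced over $V[y]$ by the empty condition. Taking Borel representatives of the corresponding Boolean values, we get a Borel map $b:Y\to D$, coded in $V$, which agrees with $c$ at all such $y$. In $V'$ only countably many Borel sets are coded in $V$, so these $y$ form a Borel set with complement in $\mathcal I$.

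Therefore $V'$ satisfies the following. There is a Borel set $Z$, with complement in $\mathcal I$, such that for each finite instance $F$ and each homomorphism $g:F\to Y$, some solution of $F$ agrees with $b\circ g$ on $g^{-1}(Z)$. This statement is $\bS^1_2$, since the analytic relations of $Y$ only occur in a hypothesis. So it holds in $V$. By compactness, $b|_Z$ extends to a solution, which has the required measurability.
\end{proof}

For the converse, let $\bbL$ be the set of maps $\tau:2^{<\omega}\to D\cup\{*\}$ such that
\begin{enumerate}
\item if $\tau(s)\neq*$ and $s\sqsubseteq t$, then $\tau(t)=\tau(s)$,
\item each $s$ has an extension $t$ with $\tau(t)\neq*$.
\end{enumerate}
This is a Polish space. We put $(\tau_1,\dots,\tau_r)$ in $R^\bbL$ if $(\tau_1(s),\dots,\tau_r(s))\in R^\bbD$ whenever none of these values is $*$. These relations are closed.

\begin{Pro}\label{L} The instance $\bbL$ is generically solvable. If $\bbD$ is a core without bounded width, then $\bbL$ is not measurably solvable.
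\end{Pro}
\begin{proof}
Let $f:Y\to\bbL$ be a continuous homomorphism. For each $y\in Y$, the set of $p\in\cantor$ such that $f(y)(p|_n)\neq*$ for some $n$ is open and dense. By the Kuratowski--Ulam theorem, there is $p$ which has this property for all $y$ in a comeager open set $Z$. For $y\in Z$, let $b(y)$ be the eventual value of $f(y)(p|_n)$. Then $b$ is continuous on $Z$. Given a finite $F\subseteq Y$, take $n$ large, and $s\sqsupseteq p|_n$ such that $f(y)(s)\neq*$ for all $y\in F$. Then $y\mapsto f(y)(s)$ is a solution of $F$ which agrees with $b$ on $F\cap Z$. By compactness, $b$ extends to a Baire measurable solution.

For the second part, we use the notation of Section \ref{unbounded}. If $\mathcal A$ is a maximal antichain of $2^{<\omega}$, define a homomorphism $e_{\mathcal A}:\bbD^{\mathcal A}\to\bbL$ as follows. Put $e_{\mathcal A}(\zeta)(s):=a$ if $\zeta(t)=a$ for all $t\in\mathcal A$ comparable with $s$, and $e_{\mathcal A}(\zeta)(s):=*$ if there is no such $a$. Let $\delta_s(t):=1$ if $s\sqsubseteq t$, and $\delta_s(t):=0$ otherwise. The point $\tau_s:=e_{\mathcal A}(\delta_s|_{\mathcal A})$ is the same for all $\mathcal A$ which contain no proper initial segment of $s$. The images of the constant functions do not depend on $\mathcal A$ either.

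Enumerate $2^{<\omega}$ as $(t_n)$. Choose independently, and uniformly at random, an extension $s_n$ of $t_n$ of length $|t_n|+n+2$. The minimal elements of $\{s_n\mid n\in\omega\}$ form a random maximal antichain $\mathcal A$. For each fixed $x\in\cantor$, the probability that $\mathcal A$ contains an initial segment of $x$ is at most $\sum_n2^{-n-2}=1/2$. Let $\mu$ be the law of $e_{\mathcal A}(\zeta|_{\mathcal A})$, where $\zeta$ is a Haar random element of $G^{2^{<\omega}}$ independent of $\mathcal A$.

Suppose that $c$ is a $\mu$-measurable solution. As before, we may assume that it maps each constant to its value. Put $m(s):=\theta(c(\tau_s))$. Lemma \ref{cont}, applied to the finite antichains, gives $m(s)=m(s0)+m(s1)$. As $m(\emptyset)=1$, there is $x\in\cantor$ such that $m(x|_n)\neq0$ for all $n$.

By Fubini's theorem, there is a maximal antichain $\mathcal A$, containing no initial segment of $x$, such that $\theta\circ c\circ e_{\mathcal A}$ is Haar measurable on $G^{\mathcal A}$. This map is continuous by Lemma \ref{cont}. But $\delta_{x|_n}|_{\mathcal A}\to0$, so $m(x|_n)\to0$, a contradiction.
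\end{proof}

\begin{proof}[Proof of Theorem \ref{MainZFC}]
Let $\bbD$ have bounded width. If $\bbH\leq X$ for some $\bbH\in\mathcal C$, then $X$ is not generically solvable, by Proposition \ref{nosol}. Otherwise $X$ has no approximating sequence, and it is generically and measurably solvable by Proposition \ref{abs}. If $\bbD$ does not have bounded width, apply Proposition \ref{L} to its core.
\end{proof}

\section{Separation by a finite pattern of rectangles}\label{rectangles}

A \textbf{pattern} is a quadruple $(I,J,\bbA,\bbB)$, where $I,J$ are disjoint non-empty finite sets and $\bbA,\bbB\subseteq I\times J$ are disjoint. Its template is $(I\cup J,\bbA,\bbB)$. Given disjoint $A,B\subseteq X\times Y$, we say that $A$ is \textbf{separable from $B$ by the pattern} if there are $f:X\to I$ and $g:Y\to J$ such that $f\times g$ sends $A$ into $\bbA$ and $B$ into $\bbB$. Equivalently, the instance $(X\oplus Y,A,B)$ has a solution.

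Quadruples are compared as in \cite{L07,Z14}: we write $(X_0,Y_0,A_0,B_0)\leq(X_1,Y_1,A_1,B_1)$ if a product of continuous maps sends $A_0$ into $A_1$ and $B_0$ into $B_1$. Hurewicz tests for quadruples are defined as for instances.

\begin{Cor} Assume $\mathsf{BP}$. Separation by a pattern has a Hurewicz test if and only if its template has bounded width, and the test then applies to all Suslin sets. Separation by a union of $k\geq1$ rectangles has a Hurewicz test if and only if $k\leq2$.
\end{Cor}
\begin{proof}
Suppose that the template has bounded width. A continuous homomorphism from $\bbH\in\mathcal C$ to $(X\oplus Y,A,B)$ splits $\bbH$ into two clopen sets, and each constraint goes from the first one to the second. The quadruples obtained from such splittings of members of $\mathcal C$ form a test, by Theorem \ref{Main}.1 and Proposition \ref{nosol}.

Suppose that it does not. Write $X_W=(Z,A,B)$. By Proposition \ref{game}.1, $A$ and $B$ are disjoint, and no point is both the first entry of a constraint and the second entry of a constraint. So $X_W$ is solvable exactly when $(Z,Z,A,B)$ is separable by the pattern. Separability is thus $\bS^1_2$-hard, and there is no test.

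For unions of $k$ rectangles, $I$ and $J$ are copies of $\{0,1\}^k$, and $(u,v)\in\bbA$ when $\bigvee_{i<k}(u_i\land v_i)$, while $\bbB$ is the complement of $\bbA$. If $k\leq2$, both relations are conjunctions of clauses with at most two literals. So coordinatewise majority on $I$ and on $J$ extends to a majority polymorphism, which implies bounded width \cite{FV98}. If $k\geq3$, note that a digraph on $X$ has a $k$-coloring if and only if the diagonal is separable from it by $k$ rectangles. As $k$-coloring does not have bounded width, separability is $\bS^1_2$-hard again.
\end{proof}

For Borel sides, the same threshold for unions of $k$ rectangles can be deduced from \cite{Z14,CMSV21,TV21}.

We end with a concrete example which shows that Theorem \ref{Main}.1 is sharp. Let $\mathbb E$ have domain $\{0,1,*\}$, the unary relations $\{0,1\}$ and $\{*\}$, and the ternary relation
\[R(u,v,y)\Leftrightarrow u=v=*\ \lor\ \big(u,v\in\{0,1\}\land(u\neq v\lor y\neq*)\big).\]

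\begin{Pro}\label{sharp} The template $\mathbb E$ has bounded width. It has a Borel instance with a solution and no Borel solution, to which no member of $\mathcal C$ reduces. Under $\mathsf{BP}$, solvability of its Borel instances is $\bP^1_2$-complete.
\end{Pro}
\begin{proof}
Let $(P_i)$ be a complete family on a finite instance, and let $Y$ be the set of $x$ such that $P_i(x)\neq\{*\}$ for some $i$. For each constraint $R(u,v,y)$, we have $u\in Y\Leftrightarrow v\in Y$. Join $u,v\in Y$ by an edge when there is such a constraint with $y\notin Y$. Each $x\in Y$ satisfies $P_i(x)=\{0\}$ or $P_i(x)=\{1\}$ for some $i$, and this $P_i$ gives a 2-coloring of the component of $x$. A 2-coloring of $Y$, extended by $*$, is a solution. So $\mathbb E$ has bounded width.

Given a tree $T$ on $\omega$, let $X_T$ have the variables $z_t$ and $(t,\alpha)$, where $t\in\omega^{<\omega}$ and $\alpha$ is a 3-adic integer. Let $\nu$ be the 3-adic valuation. The constraints are $z_\emptyset\in\{0,1\}$, $z_t\in\{*\}$ for $t\notin T$, and
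\[R\big(z_t,(t,\alpha),z_\emptyset\big),\qquad R\big((t,\alpha),(t,\alpha+1),z_{t^\frown\nu(\alpha)}\big)\ \mbox{ for }\alpha\neq0.\]
A branch $p$ of $T$ gives a solution. For $t\sqsubseteq p$, give $z_t$ the value $0$, and give $(t,\alpha)$ the parity of the least $n\geq0$ with $\nu(\alpha+n)=p(|t|)$. Give all other variables the value $*$.

Conversely, let $c$ be a Baire measurable solution, and suppose that $c(z_t)\neq*$. Then $c(z_{t^\frown j})\neq*$ for some $j$. Otherwise $\alpha\mapsto c(t,\alpha)$ would take its values in $\{0,1\}$, and would change value from $\alpha$ to $\alpha+1$ for all $\alpha\neq0$. It would be generically invariant under $\alpha\mapsto\alpha+2$, whose orbits are dense. It would thus be generically constant, which is absurd. So $c$ yields a branch of $T$, by taking the least $j$ at each step.

Let $(T_y)_{y\in\baire}$ be a continuous family of trees, and let $X$ be the disjoint union of the $X_{T_y}$. If all the $T_y$ are ill-founded, their leftmost branches give a solution of $X$. It is measurable for the $\sigma$-algebra generated by the analytic sets, so no member of $\mathcal C$ reduces to $X$, by Proposition \ref{nosol}. A Borel solution would give a Borel choice of branches, and there are families with no such choice \cite[Section 18]{K95}. Under $\mathsf{BP}$, $X$ is solvable if and only if all the $T_y$ are ill-founded, and this condition is $\bP^1_2$-complete.
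\end{proof}

\end{document}
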